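# Shape instabilities and exact driven modes of a six-beam magneto-optical trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the stability of the cold-fluid model of a large magneto-optical trap, keeping friction, the free boundary and the non-potential part of the shadow force. The center-of-mass oscillation, proposed earlier as a parametric pump, excites no internal mode. We derive the exact Hill equation obeyed by each bulk and surface mode, and find that the cloud can be unstable without any drive. Let $r$ be the ratio of the reabsorption and absorption cross sections. The uniform sphere is linearly stable for $r>7/3$ and unstable for $r<7/3$. The oblate cloud of a quadrupole trap has a single threshold between $2.28$ and $7/3$. For $r<2$, every equilibrium with a smooth, positively curved boundary is linearly unstable, whatever its shape.

---

A large magneto-optical trap (MOT) [1] behaves in many respects like a one-component plasma. Attenuation of the beams compresses the cloud (the shadow force [2]), rescattered photons push it apart, and their balance with the trap fixes a uniform density [3]. Both collective forces have a divergence proportional to the density, so they are usually merged into one Coulomb repulsion. The cloud then has the bulk and surface modes of a trapped plasma [4–6]. This merger is an approximation, because the shadow force does not derive from a potential [7,8].

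Several MOT instabilities are known. Modulated beams excite a single-atom parametric resonance [9], and retroreflected beams destabilize the center of mass (c.o.m.) [10]. Clouds held by six independent beams can oscillate spontaneously. Proposed mechanisms include negative friction at the edge [11] and photon bubbles [12]. Terças, Mendonça and Kaiser [13] proposed a parametric coupling between the c.o.m. and plasma modes, described by a generalized Mathieu equation. The most complete treatments are numerical [14,15]. They find instabilities that strengthen with the shadow force, as well as nearly static clouds of broken symmetry. To our knowledge, the stability of the uniform cloud under the actual six-beam force has not been determined.

Here we determine it. We first show that the coupling of Ref. [13] cancels exactly, and derive the equation that replaces it. From this we obtain the full spectrum, sharp thresholds for isotropic and quadrupole traps, an instability bound for general convex shapes, and the parametric resonances that do occur.

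We consider a cold, optically thin cloud in six equal beams of total intensity $I_0$ along the coordinate axes:

$$
\partial_t n+\nabla\cdot(n\mathbf v)=0,\qquad
\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v=-\gamma\mathbf v-\kappa(\mathbf x-\mathbf x_0)+\mathbf G[n]. \tag{1}
$$

Here $\gamma>0$ is the friction rate, $\kappa$ the matrix of squared trap frequencies and $\mathbf x_0$ the trap center. The collective force per unit mass is [2,3]

$$
\mathbf G=g_R\mathbf E-\frac{g_L}{3}\mathbf S,\qquad
g_R=\frac{\sigma_R\sigma_LI_0}{Mc},\qquad g_L=\frac{\sigma_L^2I_0}{Mc}, \tag{2}
$$

$$
\mathbf E[n]=\int\frac{(\mathbf x-\mathbf x')\,n(\mathbf x')}{4\pi|\mathbf x-\mathbf x'|^3}\,d^3x',\qquad
S_i[n]=\frac12\int \operatorname{sgn}(s)\,n(\mathbf x-s\mathbf e_i)\,ds. \tag{3}
$$

The atomic mass is $M$, and $\sigma_L$ and $\sigma_R$ are the absorption and reabsorption cross sections. We assume $r=\sigma_R/\sigma_L>1$. Equation (3) gives $\nabla\cdot\mathbf G=(g_R-g_L)n$, which is the Poisson equation of Ref. [13]. Every static equilibrium therefore has a uniform density $n_0$, with

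$$
\omega_P^2\equiv(g_R-g_L)n_0=\operatorname{tr}\kappa. \tag{4}
$$

Consider first the c.o.m. Let $(n,\mathbf v)$ solve Eq. (1) with $\mathbf x_0=0$, and let $\ddot{\mathbf X}+\gamma\dot{\mathbf X}+\kappa(\mathbf X-\mathbf x_0)=0$. Since $\mathbf G$ commutes with translations, the fields

$$
n(\mathbf x-\mathbf X,t),\qquad \mathbf v(\mathbf x-\mathbf X,t)+\dot{\mathbf X}
$$

solve Eq. (1) with trap center $\mathbf x_0(t)$. The internal motion is thus independent of the c.o.m. amplitude. This is the known argument of Kohn and Dobson [16].

The contrary result of Ref. [13] arises between its Eqs. (8) and (9). With $\mathbf v_1=\dot{\mathbf X}$ and plasma perturbations $n_2,\mathbf v_2$, the term $\mathbf v_1\cdot\nabla n_2$ is kept there, but $\mathbf v_1\cdot\nabla\mathbf v_2$, of the same order, is dropped. Keeping both gives, without friction, $(\partial_t+\mathbf v_1\cdot\nabla)^2n_2+\omega_P^2n_2=0$. This is a free oscillation in the moving frame.

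To find the actual instabilities, we perturb a uniform cloud with trajectories $\mathbf x=\mathbf X(t)+a(t)\mathbf y$ and density $\bar n=n_0/a^3$. The label $\mathbf y$ fills a fixed convex body $V$, whose boundary is smooth and positively curved, with outward normal $\boldsymbol\nu$. Two families of exact solutions have this form:

- Any static equilibrium, with $a=1$. It remains a solution when an intensity modulation multiplies $\gamma,\kappa,g_R,g_L$ by a common factor.
- A sphere in an isotropic trap, with arbitrary time dependence of all coefficients. Inside it $\mathbf S=3\mathbf E=\bar n(\mathbf x-\mathbf X)$, so that

$$
\ddot a+\gamma\dot a+\kappa a=\frac{(g_R-g_L)n_0}{3a^2}. \tag{5}
$$

Write the perturbed trajectories as $\mathbf X+a(\mathbf y+\boldsymbol\xi)$. The relative density change $\rho$ consists of a bulk part $b=-\nabla\cdot\boldsymbol\xi$ and a surface layer $f=\boldsymbol\nu\cdot\boldsymbol\xi$, with $\int b+\oint f=0$. We measure it by the norm $\|\rho\|=\int|b|+\oint|f|$, which is proportional to the number of misplaced atoms.

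Evaluating the unperturbed force at the displaced point adds $(\ddot a+\gamma\dot a)\boldsymbol\xi$. This cancels the same term from inertia and friction. Both integrals in Eq. (3) scale as $a\bar n$, and hence

$$
\ddot{\boldsymbol\xi}+\Gamma\dot{\boldsymbol\xi}=\bar n\,\mathbf G[\rho],\qquad \Gamma=\gamma+2\dot a/a. \tag{6}
$$

We need the normal force that the layer $f$ produces just inside the boundary. The jump relation of potential theory gives $\boldsymbol\nu\cdot\mathbf E[f]=-Nf$, where

$$
N=\tfrac12-K,\qquad
Kf(\mathbf y)=\oint\frac{\boldsymbol\nu(\mathbf y)\cdot(\mathbf y-\mathbf y')}{4\pi|\mathbf y-\mathbf y'|^3}f(\mathbf y')\,dS'. \tag{7}
$$

The kernel is $O(|\mathbf y-\mathbf y'|^{-1})$. As an integrable function of $\mathbf y$ it therefore depends continuously on $\mathbf y'$, and $K$ is compact on $L^1(\partial V)$.

For the shadow force, let $\iota_i\mathbf y$ be the other end of the chord through $\mathbf y\in\partial V$ parallel to $\mathbf e_i$. A beam crossing the layer sees a column $f/|\nu_i|$. Equation (3) then gives

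$$
\nu_iS_i[f]=-\tfrac12(1-R_i)f,\qquad
R_if(\mathbf y)=\frac{|\nu_i(\mathbf y)|}{|\nu_i(\iota_i\mathbf y)|}\,f(\iota_i\mathbf y). \tag{8}
$$

The projected area $|\nu_i|\,dS$ is the same at both ends of a chord. Thus $R_i$ simply carries atoms from one end to the other, and preserves the norm.

Taking the divergence and the normal component of Eq. (6), we obtain

$$
\ddot b+\Gamma\dot b+\bar n(g_R-g_L)\,b=0, \tag{9}
$$

$$
\ddot f+\Gamma\dot f+\bar n\,(g_RN-g_LT)f=\bar n\,\boldsymbol\nu\cdot\mathbf G[b], \tag{10}
$$

with $T=(1-P)/2$ and $P=(R_x+R_y+R_z)/3$. All these operators are bounded. In particular, Gauss's law and integration along chords give $\|\boldsymbol\nu\cdot\mathbf G[b]\|\le(g_R+g_L)\|b\|$. The bulk feels only the effective charge $g_R-g_L$, while the surface distinguishes the two forces.

Suppose now that $V$ is a sphere, or a spheroid aligned with the beams. Then the $R_i$ are mirror reflections and commute with $N$. The eigenfunctions $f_j$ of $N$ are the surface densities of the spherical or spheroidal harmonics [6,17]. They span a dense subspace and can be chosen with definite parities. Number conservation excludes the degree $l=0$.

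If $f_j$ has eigenvalue $N_j$ and is odd in $p_j$ of the three coordinates, then $Tf_j=(p_j/3)f_j$. Setting $b=0$ and $f=A(t)f_j$ yields

$$
\boxed{\;\ddot A+\Big(\gamma+2\frac{\dot a}{a}\Big)\dot A+\omega_j^2A=0,\qquad
\omega_j^2=\bar n\Big(g_RN_j-\frac{p_j}{3}\,g_L\Big).\;} \tag{11}
$$

The bulk equation (9) has the same form with $(N_j,p_j)=(1,3)$. Equation (11) holds at any drive amplitude, and replaces the generalized Mathieu equation of Ref. [13].

These modes decide the stability completely. The system (9)–(10) is triangular, and in each parity class the surface operator is a constant plus a compact operator. Since the $f_j$ span a dense subspace, the only further spectral value is the limit $N_j\to1/2$. Without drive, the spectrum of the bounded time-evolution generator thus consists of the roots of $\lambda^2+\gamma\lambda+\omega_j^2=0$ and their limits. If $\inf_j\omega_j^2>0$, every density perturbation decays exponentially in norm, and by Eq. (6) so does the velocity. If some $\omega_j^2<0$, that mode grows, however strong the friction.

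For the sphere $N_j=l/(2l+1)$, so

$$
\omega_{lp}^2=\frac{\omega_P^2}{r-1}\left(\frac{rl}{2l+1}-\frac p3\right),\qquad p\le\min(l,3),\quad l-p\ \text{even}. \tag{12}
$$

The familiar spectrum $\omega_P^2\,l/(2l+1)$ [5,6] is recovered as $r\to\infty$. Modes with $p=0$ are always stable, and for $p\ge1$ the lowest mode has $l=p$. The mode $l=p=1$ is the c.o.m., with $\omega^2=\omega_P^2/3$ as required. The quadrupole $xy$ is unstable for $r<5/3$, and the tetrahedral mode $xyz$ for $r<7/3$. Hence *the uniform sphere is linearly stable for $r>7/3$ and unstable for $r<7/3$*, with largest growth rate

$$
\lambda=\sqrt{\frac{\gamma^2}{4}+\frac{7-3r}{7(r-1)}\,\omega_P^2}-\frac\gamma2. \tag{13}
$$

A direct check shows the mechanism. On the unit sphere take $\boldsymbol\xi=\epsilon(yz,zx,xy)$, so that $b=0$ and $f=3\epsilon xyz$. The rescattering force changes by $-\frac37g_Rn_0\boldsymbol\xi$. Each beam pair pushes atoms toward the midpoint of their chord, and this midpoint has moved by $3\xi_i$. The shadow force therefore changes by $+g_Ln_0\boldsymbol\xi$, and it wins when $r<7/3$.

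A quadrupole field gives $\kappa_z=2\kappa_x=2\kappa_y$, and the equilibrium is an oblate spheroid [18], which we write as $x^2+y^2+wz^2\le1$. Force balance reads $\kappa_i=n_0(g_RN_i-g_L/3)$, where the $N_i$ are the depolarization factors. Together with Eq. (4), this gives

$$
N_z(w)=\frac{w}{w-1}\left(1-\frac{\arctan\sqrt{w-1}}{\sqrt{w-1}}\right)=\frac12-\frac1{6r}. \tag{14}
$$

Since $N_z$ increases with $w$, the solution $w(r)>1$ increases with $r$. From $N_z(7/2)=0.508\ldots$ we get $w<7/2$ for all $r$. From $N_z(2)=2-\pi/2>3/7$ we get $w<2$ for $r\le7/3$.

To control all the modes, label the confocal spheroids by their squared equatorial radius $1+s$. The interior harmonic of degree $l$ and order $m\ge0$ has radial factor $Z(s)\propto P_l^m(i\zeta)$, with $\zeta^2=(1+ws)/(w-1)$. The zeros of $d^mP_l/dx^m$ lie in $(-1,1)$, so we can normalize it as

$$
Z^2=\prod_{k=1}^l(1+\beta_ks),\qquad 1\le\beta_k\le w.
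$$

For a harmonic odd in $z$, one zero is at the origin and one $\beta_k$ equals $w$.

The exterior radial factor is $Z\int_s^\infty ds'/(\Delta Z^2)$, with $\Delta=(1+s)\sqrt{1+ws}$. We match the potentials at $s=0$ and divide the inner normal derivative by its jump. With $D=\sum_k\beta_k$, the result is

$$
N_j=\frac D2\int_0^\infty\frac{ds}{\Delta Z^2}\ \ge\ \frac{D}{2D+w+2}\;\frac{2l+3}{2l+1}. \tag{15}
$$

The bound follows from the weighted arithmetic–geometric mean inequality,

$$
\Delta Z^2\le\Big(1+\frac{2D+w+2}{2l+3}\,s\Big)^{l+3/2}.
$$

Let $r\ge2.28$. Modes with $p=0$ are stable because $N_j>0$, and the limit $N_j=1/2$ is stable because $r>2$. Inserting $D\ge l$ and $w<7/2$ in Eq. (15) gives a lower bound that increases with $l$. It equals $2/9$ at $l=1$ and $28/95$ at $l=2$. Hence $rN_j>p/3$ for all modes with $p=1$ or $2$.

For $p=3$, the degree $l\ge3$ is odd and $D\ge l-1+w$, so

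$$
N_j\ge\frac{(l-1+w)(2l+3)}{(2l+3w)(2l+1)}. \tag{16}
$$

The right side is nonincreasing in $w$. At $w=4$ it is at least $3/7$, because $(l-3)(2l-9)\ge0$ for odd $l\ge3$. All modes are therefore stable for $r>7/3$.

For $2.28\le r\le7/3$ we may use $w=2$. If $l\ge5$, the right side then exceeds $11/25$, because $6l^2-29l+9>0$. Again $rN_j>1$.

Only the mode $xyz$ remains. It has $\beta=(1,1,w)$. With $\mu=3/(w+2)$ and $s=\mu\tau$, Eq. (15) becomes

$$
N_{xyz}=\frac32\int_0^\infty\big[(1+\mu\tau)^2\,(1+(3-2\mu)\tau)\big]^{-3/2}d\tau. \tag{17}
$$

The bracket increases with $\mu$ for $\mu<1$, so $N_{xyz}$ increases with $w$. It equals $3/7$ at $w=1$. At $w=2$, the substitution $u^2=1+2s$ gives

$$
N_{xyz}=16\int_1^\infty\frac{du}{u^2(1+u^2)^3}=24-\frac{15\pi}{2}<0.4381.
$$

Thus $rN_{xyz}(w(r))$ is strictly increasing in $r$. It is below 1 at $r=2.28$ and above 1 at $r=7/3$. Consequently, *the cloud in a quadrupole trap is linearly stable for $r>r_c$ and unstable for $r<r_c$, where*

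$$
r_c\,N_{xyz}\big(w(r_c)\big)=1,\qquad 2.28<r_c<7/3. \tag{18}
$$

One may ask whether an unstable cloud can settle into another shape. Inside any uniform ellipsoid $\mathbf x\cdot H\mathbf x\le1$, the field $\mathbf E$ is linear and $S_i=n(H\mathbf x)_i/H_{ii}$. Ellipsoids with linear velocity fields therefore form an exact finite-dimensional family of solutions of Eq. (1). This family contains the $xy$ mode, so for $r<5/3$ the sphere is also nonlinearly unstable.

The family also contains equilibria of broken symmetry. In an isotropic trap, a spheroid with axis $(1,1,1)$ has $H_{ii}=\operatorname{tr}H/3$ and is at rest when

$$
r=\frac{w/(w+2)-1/3}{N_z(w)-1/3}. \tag{19}
$$

The right side tends to $5/3$ as $w\to1$ and to $1$ as $w\to\infty$. Such states thus exist for every $1<r<5/3$. We now show that for $r<2$ neither these nor any other admissible shape $V$ can be stable.

The idea is that a small bump on the surface digs a dent at the far end of each of its three chords, and each dent raises new bumps. To make this precise, fix an integer $k$ and expand

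$$
T^k=2^{-k}\sum_{j=0}^k\binom kj(-P)^j. \tag{20}
$$

This is a combination of products of at most $k$ operators $R_i$. Even products have positive coefficients, odd products have negative ones, and the absolute values sum to 1. Since $\|P\|\le1$, the standard binomial estimate for lazy random walks gives

$$
\|(1-T)T^k\|\le2^{-k-1}\sum_j\left|\binom kj-\binom k{j-1}\right|
=2^{-k}\binom k{\lfloor k/2\rfloor}\le k^{-1/2}. \tag{21}
$$

Each chord map $\iota_i$ is an orientation-reversing homeomorphism of $\partial V$. An odd product of these maps also reverses orientation, so it cannot be the identity on an open set. Its fixed points form a closed, nowhere dense set. The points fixed by no odd product of length at most $2k$ are therefore open and dense.

Choose two such points $\mathbf y_1$ and $\mathbf y_2$, with $\mathbf y_2$ outside the finite set of images of $\mathbf y_1$ under products of length at most $2k$. We can take $\mathbf y_2$ arbitrarily close to $\mathbf y_1$. Two images of these points under products of length at most $k$ can then coincide only if they come from the same point and the products have the same parity.

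Let $h_1,h_2\ge0$ be smooth bumps of integral $1/2$ around the two points, and set $u_k=T^k(h_1-h_2)$. For narrow enough bumps, contributions of opposite sign have disjoint supports. Hence $\|u_k\|=1$ and $\oint u_k=0$.

The maps $\iota_i$ are continuous, and the kernel in Eq. (7) depends continuously on its source point in $L^1$. Taking $\mathbf y_2$ close to $\mathbf y_1$ and the bumps narrow therefore also ensures $\|Ku_k\|\le1/k$. With Eq. (21),

$$
\big\|(rN-T)u_k-(r/2-1)u_k\big\|\le r/k+k^{-1/2}\longrightarrow0. \tag{22}
$$

So $r/2-1$ belongs to the spectrum of $rN-T$, whatever the shape. When $r<2$, the pairs $(f,\dot f)=(u_k,\lambda_*u_k)$ are approximate eigenvectors of the generator of Eq. (10), with eigenvalue

$$
\lambda_*=\sqrt{\frac{\gamma^2}{4}+\frac{2-r}{2(r-1)}\,\omega_P^2}-\frac\gamma2>0. \tag{23}
$$

The solution operator then has $e^{\lambda_*t}$ in its spectrum. We conclude that *for $1<r<2$, in any harmonic trap, every static cloud with a smooth, positively curved convex boundary is linearly unstable: the norm of the solution operator is at least $e^{\lambda_*t}$.*

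We return to driven clouds that are stable at rest. From here on, $\gamma$ and $\omega_j$ denote unmodulated values. If the intensity is multiplied by $\phi(t)>0$ at fixed cross sections, Eq. (11) becomes

$$
\ddot A+\phi(t)\,(\gamma\dot A+\omega_j^2A)=0. \tag{24}
$$

With $q=\omega_j^2/\gamma$, direct differentiation gives

$$
\frac12\frac{d}{dt}\big[(\dot A+qA)^2+q^2A^2\big]=-(\gamma\phi-q)(\dot A+qA)^2-q^3A^2. \tag{25}
$$

No waveform can therefore destabilize a mode if $\gamma^2\inf\phi>\omega_j^2$. For a stable sphere, Eq. (12) shows that all $\omega_j\le\omega_P$. The single condition $\gamma^2\inf\phi>\omega_P^2$ then protects every mode.

For weak friction we use the standard first-order result [19] that $\ddot U+\gamma\dot U+(\omega^2+d\cos2\omega t)U=0$ has growth rate $|d|/(4\omega)-\gamma/2$. An intensity modulation $\phi=1+h\cos2\omega_jt$ thus has threshold $h_c=2\gamma/\omega_j$.

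For a modulated field gradient acting on the sphere, Eqs. (5) and (11) show that $U=aA$ obeys exactly

$$
\ddot U+\gamma\dot U+\Big[\kappa(t)+\frac{\omega_j^2-\omega_P^2/3}{a^3}\Big]U=0. \tag{26}
$$

Take $\kappa=(\omega_P^2/3)(1+h\cos2\omega_jt)$. To first order, Eq. (5) gives $a^{-3}=1+h\omega_P^2\cos(2\omega_jt)/(\omega_P^2-4\omega_j^2)$, and the threshold is

$$
h_c=\frac{6\gamma}{\omega_j}\left|\frac{4\omega_j^2}{\omega_P^2}-1\right|. \tag{27}
$$

This holds away from $2\omega_j=\omega_P$. At that resonance the breathing plasma mode itself pumps the shape mode. A maintained oscillation $\bar n=n_0(1+\epsilon\cos\omega_Pt)$ gives $|d|=\epsilon\omega_P^2/12$ in Eq. (26), and hence a growth rate $\epsilon\omega_P/24-\gamma/2$.

The Coulomb model forbids this resonance, since there $\omega_j\ge\omega_P/\sqrt3$. By Eq. (12), the shadow force allows it, for example at $r=25/9$ for $xy$ and at $r=21/5$ for $xyz$. A parametric transfer between collective modes, as envisaged in Ref. [13], is therefore possible with the breathing mode as the pump.

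The static instabilities resemble two regimes in the simulations of Ref. [15], neither of which was seen in the accompanying experiment. One is a nearly static ellipse at $45^\circ$ to the beams, which has the symmetry of the $xy$ mode. The other is a twisted ellipse, suggestive of $xyz$. The strengthening of instabilities with the relative size of the shadow force [14] is also consistent with a threshold in $r$. This comparison is only qualitative.

Our results are statements about Eqs. (1)–(3), which assume a linear trap, uniform cross sections, small optical depth and zero temperature. Temperature should smooth the fine structures used to derive Eq. (23). We expect the $xy$ and $xyz$ modes to survive when the cloud is much larger than its Debye length, but have not proved this. Steady states with internal circulation are not excluded. Nor do we claim to reproduce the measured oscillation threshold [11,14], where the optical depth is of order one.

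In summary, the fluid model of a MOT has no instability pumped by the c.o.m., and its driven modes obey Eq. (11). Once the shadow force is kept in its six-beam form, net repulsion ($r>1$) no longer ensures a stable cloud. The threshold is $r=7/3$ for the sphere and slightly lower in a quadrupole trap, and below $r=2$ no smooth, positively curved cloud is stable at rest.
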